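\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\proj}{\mathbf P}
\newcommand{\dproj}{d_{\mathrm{proj}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pcpt}{\mathcal P_{\mathrm{cpt}}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title[Pointwise H\"older continuity via exit times]
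{A short proof of the pointwise H\"older continuity of simple Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and direct proof of Barrientos' theorem that a simple top
Lyapunov exponent of a compactly supported random matrix product is pointwise
H\"older continuous in the Wasserstein--Hausdorff distance. The inductive theorem
of Avila, Eskin and Viana, on which the original proof rests, is replaced by a
second moment estimate for an exit time. The same argument reproves their
continuity theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Lyapunov exponents of a random matrix product depend continuously on its
compactly supported law, provided that the support also moves continuously. This
is a theorem of Avila, Eskin and Viana \cite{AEV}. Using their main technical
result, Barrientos \cite{Bar} recently obtained a pointwise H\"older modulus for
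a simple top exponent. We prove his theorem by an elementary argument that uses
no result of either paper.

Fix $d\ge2$ and a Euclidean norm on $\RR^d$. Write $G=\GL(d,\RR)$, and let
$\Pcpt(G)$ be the set of Borel probabilities on $G$ with compact support. The
exponents $\lambda_1(\nu)\ge\dots\ge\lambda_d(\nu)$ of $\nu\in\Pcpt(G)$ are
determined by
\[
 \lambda_1(\nu)+\dots+\lambda_j(\nu)
 =\lim_{n\to\infty}\frac1n\int\log\|\wedge^jg\|\,d\nu^{*n}(g),
\]
where $\nu^{*n}$ is the law of a product of $n$ independent matrices of law
$\nu$. The metric $\|g-h\|+\|g^{-1}-h^{-1}\|$ on $G$ gives rise to a
$1$-Wasserstein distance $\delta_W$ and a Hausdorff distance $\delta_H$, and laws
are compared by
\[
 \delta_\cT(\nu,\mu)=\delta_W(\nu,\mu)+\delta_H(\supp\nu,\supp\mu).
\]

\begin{mainthm}[Barrientos]\label{thm:main}
If $\nu_0\in\Pcpt(G)$ and $\lambda_1(\nu_0)>\lambda_2(\nu_0)$, then there are
$r_0,C>0$ and $\theta\in(0,1]$ such that every $\nu\in\Pcpt(G)$ with
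$\delta_\cT(\nu,\nu_0)<r_0$ satisfies
\[
 |\lambda_1(\nu)-\lambda_1(\nu_0)|\le C\,\delta_\cT(\nu,\nu_0)^\theta .
\]
\end{mainthm}

As in \cite{Bar}, exterior powers carry the estimate to the other exponents.

\begin{maincor}\label{cor:simple}
The conclusion of Theorem~\ref{thm:main} holds for $\lambda_i$ at every $\nu_0$
for which $\lambda_i(\nu_0)$ has multiplicity one.
\end{maincor}

The central estimate of the proof does not need simplicity, so a few more lines
give the qualitative theorem as well.

\begin{mainthm}[Avila--Eskin--Viana]\label{thm:aev}
Each $\lambda_i$ is continuous on $(\Pcpt(G),\delta_\cT)$.
\end{mainthm}

The difficulty in these results comes from the \emph{equator} $E$, the largest
$\nu_0$-invariant subspace whose top exponent is smaller than $\lambda_1(\nu_0)$.
When $E=\{0\}$, continuity goes back to Furstenberg and Kifer \cite{FK} and
Hennion \cite{Hen}. Local H\"older continuity was proved by Le Page \cite{LP} for
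strongly irreducible proximal laws, and by Barrientos and Malicet \cite{BM1}
under weaker irreducibility conditions. With no such condition, the case $d=2$ of
Theorem~\ref{thm:aev} is due to Bocker and Viana \cite{BV}, and that of
Theorem~\ref{thm:main} to Tall and Viana \cite{TV}. Barreto, S\'anchez, Tall and
Viana \cite{BSTV} prove Theorem~\ref{thm:main} when $\dim E\le1$, by adapting the
recoupling technique of \cite{AEV}. For general $E$, the proof in \cite{Bar}
argues by contradiction. It passes to generic laws, estimates their stationary
measures, renormalizes, and then invokes \cite[Thm.~7.1]{AEV}, the inductive
statement to which most of \cite{AEV} is devoted.

We show instead that a subspace which enters a neighborhood of $E$ of size
comparable to $\delta_\cT(\nu,\nu_0)$ leaves it in bounded mean time. Release one
copy of the entering subspace at each past time, and move all copies by the same
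matrices. The mean exit time $M$ is then the expected number of copies that have
not yet left. Two copies cannot stay together for long. Indeed, a vector $y$ in
the younger copy grows slowly, since it is close to $E$. On the other hand, its
distance to the older copy $F$ grows fast as long as $F+\RR y$ is not close to
$E$, and this holds most of the time by downward induction on the dimension. So
the expected number of pairs of remaining copies is $O(M)$, and the
Cauchy--Schwarz inequality gives $M^2\le CM$.

Several ingredients are borrowed. Additive drift (Margulis) functions of two
subspaces, and the link between dimensions $j$ and $j+1$, are ideas of
\cite{AEV}. The repulsion estimate at the equator and the regularized solution of
the Poisson equation on $\RR^d/E$ follow \cite{Bar,BM2}, and the contraction
argument that solves this equation is Le Page's. Starting copies in the past is
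the familiar backward iteration of random maps; see \cite{DF}. What appears to be
new is the second moment argument, which removes the need for generic laws,
localized Markov operators and recoupling. Apart from textbook facts, we quote
only one classical lemma of \cite{FK}, on block triangular products.

Section~\ref{sec:prelim} collects one-step estimates, Section~\ref{sec:exit}
bounds the time spent near the equator, and Section~\ref{sec:proofs} deduces the
three results above.

\section{The reference law and preliminary estimates}\label{sec:prelim}

\subsection{Conventions}\label{subsec:conv}
Fix $\nu_0\in\Pcpt(G)$ and put $\lambda=\lambda_1(\nu_0)$. The letter $C$ stands
for positive constants that depend only on $\nu_0$.

The laws with $\delta_\cT(\nu,\nu_0)\le1$ are supported in one compact subset of
$G$. On that set, the product of $N$ matrices and the map $g\mapsto\wedge^jg$ are
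Lipschitz. Pushing forward couplings and supports, we obtain for these laws
\begin{equation}\label{eq:lip}
 \delta_\cT(\nu^{*N},\nu_0^{*N})\le C_N\,\delta_\cT(\nu,\nu_0),\qquad
 \delta_\cT(\wedge^j_*\nu,\wedge^j_*\nu_0)\le C\,\delta_\cT(\nu,\nu_0).
\end{equation}
Since $\lambda_i(\nu^{*N})=N\lambda_i(\nu)$, we are free to replace $\nu_0$ by a
fixed convolution power.

Two probabilistic facts will be used twice each. First, $e^t\le1+t+t^2$ for
$|t|\le1$. Hence a random variable $X$ with $|X|\le L$ and $\EE X\le-1$ satisfies
\begin{equation}\label{eq:exp}
 \EE e^{pX}\le1-p/2\qquad\text{for }0<p\le 1/(2L^2).
\end{equation}
Second, let $\sigma$ be a stopping time, let $Y_n$ and $a_n\ge0$ be adapted
processes, and write $\EE_n$ for conditional expectation at time $n$. Suppose that
$Y_0$ is a finite constant and that $Y_n\ge-b$ for $n\le\sigma$. Then
\begin{equation}\label{eq:stop}
 \EE_nY_{n+1}+a_n\le Y_n\ \text{ on }\{n<\sigma\}\text{ for all }n
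 \quad\Longrightarrow\quad \EE\sum_{n<\sigma}a_n\le Y_0+b,
\end{equation}
because $Y_n+\sum_{i<n}a_i$, stopped at $\sigma$, is a supermartingale.

\subsection{The equator and the Poisson equation}
A subspace is \emph{invariant} if every matrix in $\supp\nu_0$ preserves it. We
use the following fact \cite[Lem.~3.6]{FK}: if $W\subset W'$ are invariant, then
the top exponent on $W'$ is the larger of the top exponents on $W$ and on $W'/W$.
The top exponent on $\{0\}$ is $-\infty$.

Let $E$ have maximal dimension among the invariant subspaces with top exponent
smaller than $\lambda$. In particular $E\ne\RR^d$. Let $Q$ be the orthogonal
projection onto $E^\perp$, and set $\bar g=Qg|_{E^\perp}$ for every $g\in G$. If
$g$ preserves $E$, then $\bar g$ represents its action on $\RR^d/E$. Points of
the projective space $\proj(E^\perp)$ are represented by unit vectors, with
distance $\dproj(v,v')=\|v\wedge v'\|$. For such $v$, put
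\[
 \phi(v)=\int\log\|\bar gv\|\,d\nu_0(g),\qquad
 \bar Pf(v)=\int f([\bar gv])\,d\nu_0(g).
\]
The next lemma is classical \cite{FK,Hen}.

\begin{lemma}\label{lem:uniform}
Uniformly in $v\in\proj(E^\perp)$,
\[
 \frac1n\sum_{i<n}\bar P^i\phi(v)=\frac1n\int\log\|\bar gv\|\,d\nu_0^{*n}(g)
 \longrightarrow\lambda .
\]
\end{lemma}

\begin{proof}
The upper bound follows from $\|\bar gv\|\le\|g\|$. Suppose that the lower bound
fails along sequences $n_k\to\infty$ and $v_k$. Any weak limit of the measures
$f\mapsto n_k^{-1}\sum_{i<n_k}\bar P^if(v_k)$ is then a $\bar P$-stationary
probability for which $\phi$ has mean smaller than $\lambda$. For one of its
ergodic components, the mean of $\phi$ is some $\beta<\lambda$.

Let $L\subset E^\perp$ consist of the vectors $v$ with
$\limsup_n\frac1n\log\|\bar g_n\cdots\bar g_1v\|\le\beta$ almost surely, where
the $g_i$ are independent with law $\nu_0$. This is a linear subspace, and it is
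nonzero by Birkhoff's theorem. By Fubini's theorem, $\bar gL\subset L$ for
$\nu_0$-almost every $g$, hence for all $g\in\supp\nu_0$. Testing on a basis
shows that the top exponent on $L$ is at most $\beta$. Thus $E\oplus L$ is
invariant and has top exponent smaller than $\lambda$, contrary to the choice of
$E$.
\end{proof}

For the law $\nu_0^{*N}$, the function $\phi$ equals $N\lambda+o(N)$ uniformly.
The means of $\log\|g|_E\|$ and $\log\|\wedge^2g\|$ are
$N\lambda_1(\nu_0|_E)+o(N)$ and $N(\lambda+\lambda_2(\nu_0))+o(N)$. Replacing
$\nu_0$ by a large power, keeping $E$ and updating $\lambda$, we may therefore
assume that
\begin{align}
 \min\phi&\ge\int\log\|g|_E\|\,d\nu_0+4
   &&\text{if }E\ne\{0\},\label{eq:gapE}\\
 2\min\phi&\ge\int\log\|\wedge^2g\|\,d\nu_0+1
   &&\text{if }\lambda_1(\nu_0)>\lambda_2(\nu_0).\label{eq:gap2}
\end{align}
Simplicity enters the proof only through the following lemma.

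\begin{lemma}\label{lem:poisson}
If $\lambda_1(\nu_0)>\lambda_2(\nu_0)$, there are $\alpha\in(0,1]$ and an
$\alpha$-H\"older function $U$ on $\proj(E^\perp)$ with
$\phi+\bar PU-U=\lambda$.
\end{lemma}

\begin{proof}
If $\dim E^\perp=1$, take $U=0$. Otherwise, for $v\ne v'$ in $\proj(E^\perp)$,
\[
 \log\frac{\dproj([\bar gv],[\bar gv'])}{\dproj(v,v')}
 \le\log\|\wedge^2g\|-\log\|\bar gv\|-\log\|\bar gv'\|.
\]
The right side is uniformly bounded on $\supp\nu_0$ and has mean at most $-1$, by
\eqref{eq:gap2}. By \eqref{eq:exp}, for some $\alpha\in(0,1]$ the operator
$\bar P$ contracts the $\alpha$-H\"older seminorm by the factor $1-\alpha/2$. As
$\phi$ is Lipschitz, the seminorm of $\bar P^n\phi$ decays exponentially. So do
the lengths of the nested intervals $[\min\bar P^n\phi,\max\bar P^n\phi]$, whose
common point is $\lambda$ by Lemma~\ref{lem:uniform}. Hence
$U=\sum_{n\ge0}\bar P^n(\phi-\lambda)$ converges in the H\"older norm, and it
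solves the equation.
\end{proof}

\subsection{One step of a nearby law}
From now on, $\nu\in\Pcpt(G)$ and $\delta=\delta_\cT(\nu,\nu_0)$ is positive and
smaller than a constant depending only on $\nu_0$. There is $\Lambda\ge2$,
depending only on $\nu_0$, such that for $g\in\supp\nu\cup\supp\nu_0$ and
$x\in\RR^d$,
\begin{equation}\label{eq:basic}
 \|g^{\pm1}\|\le\Lambda,\qquad\|\bar g^{\pm1}\|\le\Lambda,\qquad
 \|Qgx-\bar gQx\|\le\delta\|x\|.
\end{equation}
For the last inequality, pick $g_0\in\supp\nu_0$ with $\|g-g_0\|\le\delta$ and
note that $Qgx-\bar gQx=Q(g-g_0)(x-Qx)$.

For a nonzero vector $x$ and a nonzero subspace $F$, set
\[
 r(x)=\frac{\|Qx\|}{\|x\|},\qquad r(F)=\max_{x\in F\setminus\{0\}}r(x).
\]
Let $v(x)=Qx/\|Qx\|$, and let $v(x)$ be a fixed unit vector of $E^\perp$ when
$x\in E$. We work at the scale $\rho$, with the weight $w$ and the norm
$\|\cdot\|_\rho$ given by
\[
 \rho=2\Lambda\delta,\qquad
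 w=\Bigl(\frac{\rho}{\max\{r,\rho\}}\Bigr)^{p},\qquad
 \|x\|_\rho=\|Qx\|+\rho\|x\|.
\]
Here
\[
 p=\min\{\alpha,\ 1/(2\log^2K)\},\qquad K=2\Lambda^2,
\]
and we take $\alpha=1$ if Lemma~\ref{lem:poisson} is not in use. Note that
$\rho^p\le w\le1$. For functions of a vector or of a subspace, write
$Pf(\cdot)=\int f(g\,\cdot)\,d\nu(g)$.

\begin{lemma}\label{lem:compare}
Let $g\in\supp\nu$, and let $x,x'$ be nonzero vectors with
$\Lambda^{-1}\le\|x'\|/\|x\|\le\Lambda$ and
$\|Qx'-\bar gQx\|\le a\rho\|x\|$. Then, with $C_a$ depending only on $a$ and
$\Lambda$,
\[
 \Bigl|\log\frac{\|x'\|_\rho}{\|x\|_\rho}-\log\|\bar gv(x)\|\Bigr|\le C_a\,w(x).
\]
\end{lemma}

\begin{proof}
Normalize $\|x\|=1$, and put $s=\|\bar gv(x)\|\,\|x\|_\rho$ and $t=\|x'\|_\rho$.
Then $|s-t|\le(a+\Lambda)\rho$. Since $t\ge\rho/\Lambda$, this gives
$s\le C_at$. Since $s\ge(r(x)+\rho)/\Lambda$, we conclude that
\[
 \Bigl|\log\frac ts\Bigr|\le\frac{|s-t|}{\min\{s,t\}}
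 \le C_a\frac{\rho}{r(x)+\rho}\le C_aw(x).\qedhere
\]
\end{proof}

In the rest of this section, suppose that $E\ne\{0\}$, and put
$\gamma=\int\log\|g|_E\|\,d\nu$. For small $\delta$ we have
\begin{align}
 \int\log\|\bar gv\|\,d\nu&\ge\gamma+3
   &&\text{for every unit }v\in E^\perp,\label{eq:fast}\\
 \int\log\frac{\|gx\|}{\|x\|}\,d\nu&\le\gamma+1
   &&\text{whenever }r(x)\le\Lambda^{-2}.\label{eq:slow}
\end{align}
The first bound follows from \eqref{eq:gapE}, whose integrands are uniformly
Lipschitz in $g$. The second follows from
$\|gx\|/\|x\|\le\|g|_E\|+\Lambda r(x)\le2\|g|_E\|$.

\begin{lemma}\label{lem:repel}
Let $F$ be a nonzero subspace and $g\in\supp\nu$.
\begin{enumerate}
\item[(a)] $r(gF)\le K\max\{r(F),\rho\}$, and $r(gF)\ge r(F)/K$ if $r(F)\ge\rho$.
\item[(b)] If $r(F)\le\Lambda^{-2}$, then
$Pw(F)\le w(F)-\frac p2w(F)\one_{\{r(F)\ge\rho\}}$.
\item[(c)] If $r(F)\ge\rho$, then $Pw(F)\le(1-\frac p2)w(F)+C\rho^p$.
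\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $x$, \eqref{eq:basic} gives $r(gx)\le\Lambda^2r(x)+\rho/2$. If
$r(x)\ge\rho$, then $\|\bar gQx\|\ge2\delta$, so that
\begin{equation}\label{eq:half}
 \|Qgx\|\ge\tfrac12\|\bar gQx\|
\end{equation}
and $r(gx)\ge r(x)/K$. This proves (a).

Part (b) is trivial if $r(F)<\rho$, since then $w(F)=1$. Otherwise choose
$x\in F$ with $r(x)=r(F)$. The variable $X=\log(r(x)/r(gx))$ satisfies
$|X|\le\log K$. By \eqref{eq:fast}, \eqref{eq:slow} and \eqref{eq:half}, its mean
is at most $-2+\log2<-1$. Since $w(gF)\le(\rho/r(gx))^p=w(F)e^{pX}$, part (b)
follows from \eqref{eq:exp}.

Part (c) follows from (b) if $r(F)\le\Lambda^{-2}$. If $r(F)>\Lambda^{-2}$, then
(a) gives $w(gF)\le(K\Lambda^2\rho)^p$.
\end{proof}

\section{Exit times from a neighborhood of the equator}\label{sec:exit}

Let $\Gr(j)$ be the Grassmannian of $j$-dimensional subspaces of $\RR^d$. Put
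$\rho_j=K^{d+1-j}\rho$ for $1\le j\le d$. Thus $2\rho\le\rho_j\le C\rho$, and we
may assume that $\rho_1\le\Lambda^{-2}$. This section proves the following
statement, which does not assume simplicity.

\begin{proposition}\label{prop:drift}
For each $j\in\{1,\dots,d\}$ there is a Borel function
$\Phi_j:\Gr(j)\to[0,\infty]$ such that
\begin{equation}\label{eq:drift}
 P\Phi_j+w\le\Phi_j+C\rho^p\ \text{ on }\Gr(j),\qquad
 \Phi_j\le C\ \text{ on }\{r>\rho_j\}.
\end{equation}
\end{proposition}

The functions $\Phi_j$ depend on $\nu$, but the constant does not. If $j=d$ or
$E=\{0\}$, then $r=1$ and $w=\rho^p$ on $\Gr(j)$, and $\Phi_j=0$ works. So let
$E\ne\{0\}$ and $j<d$, and \emph{assume that $\Phi_{j+1}$ has been constructed}.

Let $g_1,g_2,\dots$ be independent matrices of law $\nu$. For $F\in\Gr(j)$,
define
\[
 F_n=g_n\cdots g_1F,\qquad
 \tau(F)=\inf\{n\ge0:r(F_n)>\rho_j\}\in[0,\infty].
\]

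\subsection{Two subspaces moved by the same matrices}

\begin{lemma}\label{lem:two}
If $F,F'\in\Gr(j)$ satisfy $r(F)\le\rho_{j+1}/2$ and
$\rho_{j+1}<r(F')\le\rho_j$, then
\[
 \EE\min\{\tau(F),\tau(F')\}\le C.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\min\{\tau(F),\tau(F')\}$. Choose a unit vector $y\in F'$ with
$r(y)=r(F')$, and note that $y\notin F$. Let $y_n=g_n\cdots g_1y$, let $u_n\ne0$
be the component of $y_n$ orthogonal to $F_n$, and set
\[
 F_n^+=F_n\oplus\RR y_n\in\Gr(j+1),\qquad
 Z_n=\log\frac{\rho\|y_n\|}{\|u_n\|_\rho}.
\]
The vector $y_n-u_n$ lies in $F_n$ and has norm at most $\|y_n\|$, so
\[
 \|Qy_n-Qu_n\|\le r(F_n)\|y_n\|.
\]
For $n=0$ this gives $\|Qu_0\|\ge\rho_{j+1}/2\ge\rho$. For $n\le\sigma$,
Lemma~\ref{lem:repel}(a) shows that $r(y_n)$ and $r(F_n)$ are at most $K\rho_j$,
so it gives $\|u_n\|_\rho\le C\rho\|y_n\|$. Therefore
\begin{equation}\label{eq:Zbounds}
 Z_0\le0,\qquad Z_n\ge-C\quad\text{for }n\le\sigma.
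\end{equation}

Now let $n<\sigma$ and $g=g_{n+1}$. Since $\|u_n\|$ is the distance from $y_n$ to
$F_n$, we have $\Lambda^{-1}\le\|u_{n+1}\|/\|u_n\|\le\Lambda$. Moreover,
$gu_n-u_{n+1}$ is the orthogonal projection of $gu_n$ onto $F_{n+1}$. Hence, by
\eqref{eq:basic},
\[
 \|Qu_{n+1}-\bar gQu_n\|\le r(F_{n+1})\|gu_n\|+\delta\|u_n\|\le C\rho\|u_n\|.
\]
Lemma~\ref{lem:compare} and \eqref{eq:fast} now give
\[
 \EE_n\log\frac{\|u_{n+1}\|_\rho}{\|u_n\|_\rho}\ge\gamma+3-Cw(u_n).
\]
As $F_n^+$ is the orthogonal sum of $F_n$ and $\RR u_n$, we have
$r(F_n^+)\le r(F_n)+r(u_n)\le C\max\{r(u_n),\rho\}$. Thus
$w(u_n)\le Cw(F_n^+)$. Applying \eqref{eq:slow} to $y_n$, we obtain a constant
$C_1$ such that
\[
 \EE_nZ_{n+1}\le Z_n-2+C_1w(F_n^+)\qquad\text{on }\{n<\sigma\}.
\]

The induction hypothesis absorbs the last term. Indeed, $F_{n+1}^+=gF_n^+$, so by
\eqref{eq:drift} the process $Y_n=Z_n+C_1\Phi_{j+1}(F_n^+)$ satisfies
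\[
 \EE_nY_{n+1}\le Y_n-2+C\rho^p\le Y_n-1\qquad\text{on }\{n<\sigma\},
\]
for $\delta$ small. Since $r(F_0^+)\ge r(y)>\rho_{j+1}$, \eqref{eq:drift} and
\eqref{eq:Zbounds} give $Y_0\le C$, and $Y_n\ge-C$ for $n\le\sigma$. By
\eqref{eq:stop}, $\EE\sigma\le C$.
\end{proof}

\subsection{The second moment}

\begin{lemma}\label{lem:exit}
If $F'\in\Gr(j)$ and $r(F')>\rho_{j+1}$, then $\EE\tau(F')\le C$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(F')$. We may assume that $r(F')\le\rho_j$, as otherwise
$\tau=0$. Call $F\in\Gr(j)$ \emph{shallow} if $r(F)>\rho_{j+1}/2$. Shallow
subspaces have $r\ge\rho$, and $w\ge K^{-d}$ on $\{r\le\rho_j\}$. So
Lemma~\ref{lem:repel}(b) and \eqref{eq:stop}, with $Y_m=w(F'_m)\in[0,1]$, give
\begin{equation}\label{eq:shallow}
 \EE\,\#\{m<\tau:F'_m\text{ is shallow}\}\le 2K^d/p.
\end{equation}

Fix an integer $\ell\ge1$, and put
$M=\EE\min\{\tau,\ell\}=\sum_{n<\ell}\PP(\tau>n)\in[1,\ell]$. Let $A_n$ be the
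event that all the subspaces
\[
 F',\quad g_nF',\quad g_{n-1}g_nF',\quad\dots,\quad g_1\cdots g_nF'
\]
lie in $\{r\le\rho_j\}$. Reversing the order of $g_1,\dots,g_n$ preserves their
joint law, so $\PP(A_n)=\PP(\tau>n)$.

The event $A_n\cap A_{n+m}$ consists of two requirements. First, $F'$ stays in
$\{r\le\rho_j\}$ while $g_{n+m},\dots,g_{n+1}$ are applied in this order, and so
reaches $F=g_{n+1}\cdots g_{n+m}F'$. Second, both $F$ and $F'$ stay in
$\{r\le\rho_j\}$ while $g_n,\dots,g_1$ are applied. The two blocks of matrices
are independent. Hence, for all $n,m\ge0$,
\[
 \PP(A_n\cap A_{n+m})=\EE\bigl[\one_{\{\tau>m\}}\,q_n(F'_m)\bigr],
 \quad\text{where }q_n(F)=\PP\bigl(\min\{\tau(F),\tau(F')\}>n\bigr).
\]
The sum $\sum_{n<\ell}q_n(F)$ is at most $M$ for every $F$. By
Lemma~\ref{lem:two}, it is at most $C$ if $F$ is not shallow. The Cauchy--Schwarz
inequality and \eqref{eq:shallow} now give
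\begin{align*}
 M^2\le\EE\Bigl(\sum_{n<\ell}\one_{A_n}\Bigr)^2
 &\le2\sum_{m<\ell}\sum_{n<\ell}\PP(A_n\cap A_{n+m})\\
 &\le2\sum_{m<\ell}\EE\Bigl[\one_{\{\tau>m\}}
   \bigl(C+M\one_{\{F'_m\text{ is shallow}\}}\bigr)\Bigr]
 \le\Bigl(2C+\frac{4K^d}{p}\Bigr)M.
\end{align*}
Divide by $M$ and let $\ell\to\infty$.
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let $T(F)=\EE\tau(F)\in[0,\infty]$. Suppose that $r(F)>\rho_j$, so that $T(F)=0$.
By Lemma~\ref{lem:repel}(a), $r(gF)>\rho_{j+1}$ for all $g\in\supp\nu$, and so
$PT(F)\le C$ by Lemma~\ref{lem:exit}. If $r(F)>K\rho_j$, then $r(gF)>\rho_j$ and
$PT(F)=0$. Since $w$ is bounded below by a constant on $\{r\le K\rho_j\}$, there
is a constant $C_2$ with
\[
 PT+w\le C_2w\qquad\text{on }\{r>\rho_j\}.
\]
Define $\Phi_j=T+(2C_2/p)\,w$. On $\{r>\rho_j\}$ this function is at most
$2C_2/p$, and Lemma~\ref{lem:repel}(c) gives
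\[
 P\Phi_j+w\le C_2w+\frac{2C_2}p\Bigl(1-\frac p2\Bigr)w+C\rho^p=\Phi_j+C\rho^p.
\]
On $\{r\le\rho_j\}$ we have $PT+1=T$ by the Markov property, and $Pw\le w$ by
Lemma~\ref{lem:repel}(b). Hence $P\Phi_j+w\le\Phi_j$ there. This completes the
step from $j+1$ to $j$. There are only $d-1$ steps, so the constants and the
required smallness of $\delta$ depend only on $\nu_0$.
\end{proof}

Iterating \eqref{eq:drift} with $j=1$, we obtain the estimate that we need:
\begin{equation}\label{eq:occupation}
 \sum_{i<n}P^iw(x)\le C(1+n\rho^p)\qquad
 \text{for all }n\ge1\text{ and all }x\text{ with }r(x)>\rho_1.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proofA}
Take $U$ from Lemma~\ref{lem:poisson}. For $x\ne0$ and unit $v\in E^\perp$, set
\[
 H(x)=\log\|x\|_\rho+U(v(x)),\qquad
 \psi(g,v)=\log\|\bar gv\|+U([\bar gv])-U(v).
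\]
We claim that for $g\in\supp\nu$,
\begin{equation}\label{eq:onestep}
 |H(gx)-H(x)-\psi(g,v(x))|\le Cw(x).
\end{equation}
Lemma~\ref{lem:compare} with $x'=gx$ handles the logarithms, so it remains to
bound $|U(v(gx))-U([\bar gv(x)])|$ by $Cw(x)$. If $r(x)\le\rho$, this holds
because $U$ is bounded and $w(x)=1$. If $r(x)>\rho$, then \eqref{eq:basic} gives
$Qgx\ne0$ and
\[
 \dproj([Qgx],[\bar gQx])\le\frac{\delta\|x\|}{\|\bar gQx\|}\le\frac\rho{r(x)}.
\]
The claim follows, since $U$ is $\alpha$-H\"older and $p\le\alpha$.

By Lemma~\ref{lem:poisson}, $\int\psi(g,v)\,d\nu_0(g)=\lambda$. The function
$\psi(\cdot,v)$ is $\alpha$-H\"older on $\supp\nu\cup\supp\nu_0$, uniformly in
$v$ and $\nu$. Integrating against an optimal coupling and using Jensen's
inequality, we get $|\int\psi(g,v)\,d\nu(g)-\lambda|\le C\delta^\alpha$. As
$\delta^\alpha\le\rho^p\le w$, integration of \eqref{eq:onestep} yields
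\begin{equation}\label{eq:cobound}
 |PH-H-\lambda|\le Cw.
\end{equation}

Let $S$ be the set of unit vectors with $r(x)>1/2$. It is a nonempty open subset
of the sphere, and $\rho_1<1/2$. By \eqref{eq:cobound} and \eqref{eq:occupation},
$|P^nH(x)-H(x)-n\lambda|\le C(1+n\rho^p)$ for $x\in S$. Since
$|H(x)-\log\|x\||\le C+|\log\rho|$ for all $x\neq0$, it follows that
\begin{equation}\label{eq:growth}
 \Bigl|\int\log\|gx\|\,d\nu^{*n}(g)-n\lambda\Bigr|
 \le Cn\rho^p+C+2|\log\rho|\qquad\text{for }x\in S.
\end{equation}
For each $g\in G$ there is a unit vector $e$ such that
$\|g\|\,|\langle x,e\rangle|\le\|gx\|\le\|g\|$ for all unit $x$. The function
$\log|\langle x,e\rangle|$ is nonpositive on the sphere, and its integral is
finite and independent of $e$. So the average of $\log\|gx\|$ over $x\in S$
differs from $\log\|g\|$ by at most $C$. Average \eqref{eq:growth} over $S$,
divide by $n$, and let $n\to\infty$. The result is
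\[
 |\lambda_1(\nu)-\lambda|\le C\rho^p\le C\delta^p.
\]
By \eqref{eq:lip}, the estimate passes from the convolution power back to the
original law. This proves the theorem with $\theta=p$.\qed

\subsection{Proof of Corollary~\ref{cor:simple}}
Put $\Sigma_j=\lambda_1+\dots+\lambda_j$ and $\Sigma_0=0$. For $1\le j<d$, the
top exponent of $\wedge^j_*\nu$ is $\Sigma_j(\nu)$, and it exceeds the second one
by $\lambda_j(\nu)-\lambda_{j+1}(\nu)$; see \cite[Prop.~4.17]{Via}. By
Theorem~\ref{thm:main} and \eqref{eq:lip}, $\Sigma_j$ is pointwise H\"older at
$\nu_0$ whenever $\lambda_j(\nu_0)>\lambda_{j+1}(\nu_0)$. The function
$\Sigma_d(\nu)=\int\log|\det g|\,d\nu$ is Lipschitz near $\nu_0$. If
$\lambda_i(\nu_0)$ has multiplicity one, these remarks cover both terms of
$\lambda_i=\Sigma_i-\Sigma_{i-1}$.\qed

\subsection{Proof of Theorem~\ref{thm:aev}}
By the same use of exterior powers, it is enough to treat $\lambda_1$. Let
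$\nu_0$ be arbitrary, with top exponent $\lambda$, and let $\varepsilon>0$. By
Lemma~\ref{lem:uniform}, some power $\nu_0^{*N}$ satisfies \eqref{eq:gapE} and
$|\phi-N\lambda|\le N\varepsilon$. Repeat Section~\ref{subsec:proofA} for this
power, with $U=0$ and $\alpha=1$. Then \eqref{eq:cobound} becomes
$|PH-H-N\lambda|\le N\varepsilon+Cw$, and the rest of the argument gives
\[
 |\lambda_1(\nu)-\lambda|\le\varepsilon+C\,\delta_\cT(\nu,\nu_0)^p
\]
for $\nu$ near $\nu_0$, where $C$, $p$ and the neighborhood now depend on
$\varepsilon$. Let $\nu\to\nu_0$, and then $\varepsilon\to0$.\qed

\end{document}
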